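\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\lexc}{\leq_{\operatorname{exc}}}

\begin{document}
\title[Hyperbolicity for $n+1$ divisors with a common point]{A short proof of hyperbolicity for $n+1$ divisors with a common point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020\ {\it Mathematics Subject Classification}: Primary 32H30; Secondary 32Q45}

\begin{abstract}
Wang and Xiao proved that, under a condition on $\beta$-constants, the entire curves omitting $n+1$ numerically parallel ample divisors with a common point on an $n$-dimensional projective variety all lie in one proper closed subset. We deduce their theorem from a single application of Vojta's form of Cartan's second main theorem. The linear system is obtained by assigning one base point, and its bases come from an exchange argument on Taylor coefficients. The same argument gives a defect relation and recovers their second main theorem for nested subschemes.
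\end{abstract}

\maketitle
\baselineskip=15truept

\section{Introduction}

Entire curves in varieties of log-general type are expected to be confined to a fixed proper subvariety.

\begin{conjecture}[Green--Griffiths--Lang]
If $U$ is a smooth complex quasi-projective variety of log-general type, then some proper Zariski-closed subset of $U$ contains the images of all non-constant holomorphic maps $\C\to U$.
\end{conjecture}

Complements of $n+1$ divisors in dimension $n$ are a borderline case, as the torus $(\C^*)^n\subset\mathbb P^n$ shows. For $n+1$ hypersurfaces in $\mathbb P^n$ with normal crossings, not all hyperplanes, see Noguchi--Winkelmann--Yamanoi \cite{NWY07} and Ru--Wang \cite{RW24}. This paper concerns divisors that all pass through one point. Such configurations were studied on surfaces by Corvaja and Zannier \cite{CZ06} and by Huang, Levin and Xiao \cite{HLX}, and in every dimension by Wang and Xiao \cite{WX25}. Two definitions are needed to state the result. Throughout, varieties are reduced and irreducible.

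\begin{definition}
The \emph{$\beta$-constant} of a big line sheaf $\mathscr L$ on a projective variety along a closed subscheme $Y$ with ideal sheaf $\mathscr I_Y$ is
\[
\beta(\mathscr L,Y)=\liminf_{N\to\infty}\frac{\sum_{m\ge1}h^0(\mathscr L^N\otimes\mathscr I_Y^m)}{N\,h^0(\mathscr L^N)}.
\]
We write $\beta(D,Y)$ when $\mathscr L=\mathscr O(D)$.
\end{definition}

\begin{definition}
A family of effective Cartier divisors on $X$ \emph{intersects properly} if, whenever some of its members pass through a point $P$, their local equations form a regular sequence in $\mathscr O_{X,P}$.
\end{definition}

Our aim is a short proof of the main theorem of \cite{WX25}.

\begin{theorem}[{\cite[Theorem 1.5]{WX25}}]\label{main}
Let $D$ be an ample divisor on a complex projective variety $X$ of dimension $n$. Let $D_1,\dots,D_{n+1}$ be effective Cartier divisors with $a_iD_i$ numerically equivalent to $D$ for some positive integers $a_i$. Assume that any $n$ of them intersect properly and that $\bigcap_{i=1}^{n+1}D_i\neq\emptyset$. For a point $Q$ of this intersection and $1\le j\le n+1$, let $Y_{j,Q}$ be the component at $Q$ of the zero-dimensional scheme $\bigcap_{i\ne j}a_iD_i$. Suppose that
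\begin{equation}\label{betacond}
\beta(D,Y_{j,Q})>1\qquad\text{for all $j$ and $Q$.}
\end{equation}
Then there is a proper Zariski-closed subset $Z\subset X$ containing the image of every non-constant holomorphic map $f:\C\to X\setminus\bigcup_{i=1}^{n+1}D_i$.
\end{theorem}

We shall in fact find $Z$ and $\delta>0$ such that every non-constant holomorphic map $f:\C\to X$ with $f(\C)\not\subset Z$ satisfies the defect relation
\begin{equation}\label{defect}
\sum_{i=1}^{n+1}m_f(a_iD_i,r)\lexc(n+1-\delta)\,T_{D,f}(r).
\end{equation}
Here $\lexc$ denotes an inequality valid outside a set of $r$ of finite Lebesgue measure.

The proof in \cite{WX25}, which follows the plan of \cite{HLX}, has three stages. First, a second main theorem for nested subschemes is derived from Autissier's filtration method \cite{Aut11}, in the form of \cite[Lemma 6.8]{RV20}, together with bases adapted to two filtrations and a lemma on ideal quotients. Next, two applications of that theorem give a GCD estimate. Finally, the theorem is applied a third time on a blow-up of $X$, where the GCD estimate controls the error terms and \cite[Lemma 3.14]{HLX} bounds a new $\beta$-constant. The sequel \cite{WX26} contains a more direct argument, for integral points, based on the Ru--Vojta theorem. It assumes that there is only one common point and that the divisors meet transversally there.

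Our proof has one stage, takes place on $X$, and uses none of these intermediate results. It rests on two lemmas, both proved from textbook facts. Lemma~\ref{local} produces, in any space of sections, bases whose product is small at a given point. Lemma~\ref{global} chooses the space. In $H^0(X,ND)$ the average order of vanishing along $a_iD_i$ is about $N/(n+1)$, which just fails to suffice. Imposing vanishing at a common point discards only sections of low order along the divisors, so it raises this average, while \eqref{betacond} survives because it is a strict inequality. Cartan's theorem, in the form also used in \cite{WX25}, then finishes the proof.

Several of the ideas have precedents. The use of bases with large total vanishing is the method of Corvaja and Zannier \cite{CZ04}, developed by Levin \cite{Lev09}, Autissier \cite{Aut11}, and Ru and Vojta \cite{RV20}. The assigned base point in Lemma~\ref{global} is the counterpart on $X$ of the divisor $\pi^*D-\delta E$ of \cite[Lemma 3.14]{HLX}, and the idea that it gives a gain is taken from there. Lemma~\ref{local} does the work of Autissier's concavity theorem \cite[Th\'eor\`eme 3.6]{Aut11}. Its proof counts dimensions by exponents, as for Okounkov bodies \cite{LM09}, and selects a basis of extremal weight, as for Hilbert weights \cite{EF02} (see \cite{RuW26} for a recent use). Here the extremal basis is taken in the dual space.

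With a few more lines, the lemmas give two further results. Neither is needed for Theorem~\ref{main}. The first contains the refined statement \cite[Theorem 4.6]{WX25}.

\begin{theorem}\label{refined}
Put $\gamma_{j,Q}=(n+1)\beta(D,Y_{j,Q})-n$. Theorem~\ref{main} and \eqref{defect} remain true if \eqref{betacond} is weakened to
\[
\gamma_{j,Q}>0\quad\text{and}\quad\gamma_{j,Q}\,\gamma_{j',Q}>1\qquad\text{for all $Q$ and all $j\ne j'$.}
\]
\end{theorem}

The second is, when $|I|=n-1$, the second main theorem \cite[Theorem 1.9]{WX25}.

\begin{theorem}\label{nested}
Let $\mathscr L$ be a big line sheaf and $D_1,\dots,D_q$ effective Cartier divisors on a complex projective variety $X$. Consider finitely many pairs $(I,Y)$ of the following kind: the $D_i$ with $i\in I$ intersect properly, and $Y\subsetneq X$ is a closed subscheme whose ideal, at each point of $Y$, is generated by a regular sequence that extends their local equations. Put
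\[
\Lambda=\max_{(I,Y)}\Big(\sum_{i\in I}\beta(\mathscr L,D_i)(\lambda_{D_i}-\lambda_Y)+\beta(\mathscr L,Y)\lambda_Y\Big).
\]
Given $\varepsilon>0$, there is a proper Zariski-closed $Z\subset X$ such that all non-constant holomorphic maps $f:\C\to X$ with $f(\C)\not\subset Z$ satisfy
\[
\int_0^{2\pi}\Lambda(f(re^{i\theta}))\frac{d\theta}{2\pi}\lexc(1+\varepsilon)T_{\mathscr L,f}(r).
\]
\end{theorem}

Section~\ref{prelim} recalls the analytic input. Theorem~\ref{main} is proved in Section~\ref{proofmain}, and Theorems~\ref{refined} and~\ref{nested} in Section~\ref{further}.

\section{Preliminaries in Nevanlinna Theory}\label{prelim}

Fix a continuous metric on each line sheaf on the complex projective variety $X$. For a nonzero global section $s$, the function $\lambda_s=-\log\|s\|$ is bounded below. The Weil function $\lambda_D$ of an effective Cartier divisor $D$ is that of its canonical section, so that $\lambda_D=-\log|\phi|+O(1)$ near any point where $\phi$ is a local equation of $D$. For a closed subscheme $Y$ with local equations $\phi_i$, the Weil function satisfies $\lambda_Y=\min_i(-\log|\phi_i|)+O(1)$ locally.

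For a holomorphic map $f:\C\to X$ with image not in $D$, let $m_f(D,r)$ be the mean of $\lambda_D\circ f$ on the circle $|z|=r$, and let $N_f(D,r)$ be the counting function of $f^*D$. By the first main theorem,
\[
T_{D,f}(r)=m_f(D,r)+N_f(D,r)+O(1).
\]
Up to $O(1)$, the characteristic $T_{D,f}$ depends only on the sheaf $\mathscr O(D)$ and is additive in it. It tends to infinity if $D$ is ample and $f$ is non-constant.

\begin{theorem}[Cartan, Vojta]\label{cartan}
Let $V\subset H^0(X,\mathscr L)$ be a subspace of dimension $\ell\ge1$, let $\mathfrak B$ be a finite set of bases of $V$, and let $\varepsilon>0$. There is a proper Zariski-closed $Z\subset X$ such that all non-constant holomorphic maps $f:\C\to X$ with $f(\C)\not\subset Z$ satisfy
\[
\int_0^{2\pi}\max_{\mathcal B\in\mathfrak B}\sum_{s\in\mathcal B}\lambda_s(f(re^{i\theta}))\frac{d\theta}{2\pi}\lexc(\ell+\varepsilon)T_{\mathscr L,f}(r)+O(1).
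\]
\end{theorem}

For linear forms on $\mathbb P^{\ell-1}$ this is Vojta's version \cite{Voj97} of Cartan's theorem, and $Z$ may be taken to be a finite union of hyperplanes; see also \cite[Theorem 2.8 and Remark 2.9]{RV20}. Since our $V$ will have base points, we recall how the general case follows. A basis $(\sigma_j)$ of $V$ defines a map $\Phi:X\dashrightarrow\mathbb P^{\ell-1}$. Put $F=\Phi\circ f$ and $b=\min_j\lambda_{\sigma_j}$. Then $\lambda_s=\lambda_{H_s}\circ\Phi+b+O(1)$, where $H_s$ is the hyperplane corresponding to $s$. Hence $T_F(r)+\int b\circ f\le T_{\mathscr L,f}(r)+O(1)$ by the first main theorem. As $b$ is bounded below, the inequality for $F$, which is trivial if $F$ is constant, implies the one for $f$. For $Z$ take the members of $|V|$ corresponding to Vojta's hyperplanes and to the sections in the given bases.

\section{Proof of Theorem \ref{main}}\label{proofmain}

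For a subspace $V\subset H^0(X,\mathscr L)$ and a closed subscheme $Y$, put
\[
V(-mY)=V\cap H^0(X,\mathscr L\otimes\mathscr I_Y^m),\qquad S(V,Y)=\sum_{m\ge1}\dim V(-mY).
\]
Likewise, for a subspace $V$ and an ideal $J$ of a local ring $\mathscr O_{X,P}$, put $S(V,J)=\sum_{m\ge1}\dim(V\cap J^m)$. A trivialization of $\mathscr L$ near $P$ embeds $H^0(X,\mathscr L)$ in $\mathscr O_{X,P}$, and then clearly
\begin{equation}\label{locglob}
S(V,\mathscr I_{Y,P})\ge S(V,Y).
\end{equation}
For $\mathbf p\in\N^k$, where $0\in\N$, we write $|\mathbf p|=\sum p_i$ and $\phi^{\mathbf p}=\prod\phi_i^{p_i}$. Neighborhoods are taken in the classical topology.

\subsection{Two Lemmas}

\begin{lemma}\label{local}
Let $\phi_1,\dots,\phi_k$ be a regular sequence in the maximal ideal of $R=\mathscr O_{X,P}$, let $J=(\phi_1,\dots,\phi_k)$, and let $V\subset R$ be a $\C$-subspace of finite dimension $\ell\ge1$. There are a neighborhood $U$ of $P$, a constant $C$, and finitely many bases of $V$ with the following property. For each $x\in U$, one of these bases $\mathcal B$ satisfies
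\begin{equation}\label{product}
\prod_{s\in\mathcal B}|s(x)|\le C\,|\phi^{\mathbf p}(x)|
\end{equation}
for some $\mathbf p\in\N^k$ with
\begin{equation}\label{weights}
p_i\ge S(V,(\phi_i))\quad(1\le i\le k),\qquad |\mathbf p|\ge S(V,J).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Taylor coefficients.} Lift a $\C$-basis of $R/J$, possibly infinite, to elements $e_\alpha\in R$. Since the sequence is regular, $J^m/J^{m+1}$ is free over $R/J$ on the monomials $\phi^{\mathbf a}$ with $|\mathbf a|=m$ \cite[Theorem 16.2]{Mat}. So the products $e_\alpha\phi^{\mathbf a}$ with $|\mathbf a|<m$ form a $\C$-basis of $R/J^m$, and there are unique linear forms $c_{\alpha,\mathbf a}:R\to\C$ with
\[
g\equiv\sum_{\alpha,\ |\mathbf a|<m}c_{\alpha,\mathbf a}(g)\,e_\alpha\phi^{\mathbf a}\pmod{J^m}\qquad\text{for all $g\in R$ and $m\ge1$,}
\]
each sum being finite. Say that $\mathbf a$ \emph{occurs} in $g$ if $c_{\alpha,\mathbf a}(g)\ne0$ for some $\alpha$. We have:
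\begin{enumerate}
\item[(a)] $c_{\alpha,\mathbf a}$ vanishes on $J^m$ if $|\mathbf a|<m$, and on $\phi_i^mR$ if $a_i<m$;
\item[(b)] $g$ lies in the ideal $M$ generated by the $\phi^{\mathbf a}$ with $\mathbf a$ occurring in $g$.
\end{enumerate}
Indeed, (a) follows from uniqueness, as the expansion of $\phi_i^mg$ is $\phi_i^m$ times that of $g$. For (b), we have $g\in\bigcap_m(M+J^m)=M$ by Krull's intersection theorem.

\emph{Frames.} By (b), no nonzero element of $R$ is killed by all the $c_{\alpha,\mathbf a}$, so their restrictions span $V^*$. Call a list $(\alpha_j,\mathbf a_j)_{j=1}^\ell$ a \emph{frame} if the forms $c_{\alpha_j,\mathbf a_j}$ restrict to a basis of $V^*$, and call $\mathbf p=\sum_j\mathbf a_j$ its \emph{weight}. Using these forms as coordinates on $V$, we see from (a) that
\[
\dim(V\cap\phi_i^mR)\le\#\{j:(\mathbf a_j)_i\ge m\},\qquad
\dim(V\cap J^m)\le\#\{j:|\mathbf a_j|\ge m\}.
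\]
Summing over $m\ge1$ shows that the weight of \emph{every} frame satisfies \eqref{weights}.

\emph{Exchange.} A subset of $\N^k$ has finitely many minimal elements for the coordinatewise order (Dickson's lemma). Choose one frame of each minimal weight. The bases of $V$ in the statement are the duals of these chosen frames. By (b), each of their members $s$ is a finite sum $\sum g_{\mathbf a}\phi^{\mathbf a}$, with $g_{\mathbf a}\in R$ and $\mathbf a$ occurring in $s$. Take $U$ open and so small that these finitely many identities hold on $U$, the $g_{\mathbf a}$ are bounded, and $|\phi_i|\le1$.

Let $x\in U$. Since only finitely many frames were chosen, we may assume by continuity that no $\phi_i(x)$ is zero. Take a chosen frame $(\alpha_j,\mathbf a_j)_j$ whose weight $\mathbf p$ maximizes $|\phi^{\mathbf p}(x)|$. As $|\phi_i(x)|\le1$, this is also the maximum over all frames. Let $s_1,\dots,s_\ell$ be the dual basis. If $c_{\alpha,\mathbf a}(s_j)\neq0$, then replacing $(\alpha_j,\mathbf a_j)$ by $(\alpha,\mathbf a)$ gives another frame, of weight $\mathbf p-\mathbf a_j+\mathbf a$. By maximality, $|\phi^{\mathbf a}(x)|\le|\phi^{\mathbf a_j}(x)|$ for every $\mathbf a$ occurring in $s_j$. Hence $|s_j(x)|\le C_0|\phi^{\mathbf a_j}(x)|$ with $C_0$ independent of $x$. The product over $j$ is \eqref{product}.
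\end{proof}

\begin{lemma}\label{global}
Let $D_1,\dots,D_{n+1}$ be effective Cartier divisors on $X$, numerically equivalent to an ample divisor $D$ and passing through a point $Q_0$. Suppose given finitely many nonempty closed subschemes $Y\subsetneq X$ and numbers $0<b_Y<\beta(D,Y)$. Then there are $N\ge1$ and a subspace $V\subset H^0(X,ND)$, of dimension $\ell\ge1$, such that
\[
S(V,D_i)>\frac{N\ell}{n+1}\quad\text{for all $i$},\qquad S(V,Y)>b_YN\ell\quad\text{for all $Y$}.
\]
\end{lemma}

\begin{proof}
Write $W=H^0(X,ND)$ and $h=\dim W\sim(D^n)N^n/n!$. We begin with two standard estimates. First, Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz} gives $m_0$ such that $tD+G$ has no higher cohomology for $t\ge m_0$ and $G$ nef. Taking $G=m(D-D_i)$, we get from Riemann--Roch that
\[
h^0(ND-mD_i)=\chi(ND-mD_i)=(D^n)\frac{(N-m)^n}{n!}+O(N^{n-1})
\]
uniformly for $1\le m\le N-m_0$. Summing over $m$ gives
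\begin{equation}\label{RR}
S(W,D_i)\ge\Big(\frac1{n+1}-o(1)\Big)Nh.
\end{equation}

Second, fix a very ample divisor $H$ and put $c=(D\cdot H^{n-1})$. A nonzero $s\in W$ vanishes to order at most $cN$ at any point. Indeed, $n-1$ general members of $|H|$ through the point cut out a curve that meets the zero set of $s$ in a finite set, and $ND$ has degree at most $cN$ on each component of this curve. Hence
\begin{equation}\label{bezout}
W(-mY)=0\qquad\text{for }m>cN.
\end{equation}

Now let $\mathfrak m$ be the maximal ideal of $\mathscr O_{X,Q_0}$ and $\mu\ge1$ its multiplicity. Fix an integer $d>n+1$ so large that $dD$ is very ample and that $\tau=\mu/(d^n(D^n))$ satisfies $\beta(D,Y)-c\tau>b_Y$ for all $Y$. For large $k$, put
\[
N=dk,\qquad V=W(-kQ_0),\qquad e=h-\ell .
\]
The space $W$ contains the forms of degree $k$ for the embedding given by $dD$, so it maps onto $\mathscr O_{X,Q_0}/\mathfrak m^k$. Thus $e=\dim\mathscr O_{X,Q_0}/\mathfrak m^k\sim\mu k^n/n!$, that is, $e/h\to\tau$ as $k\to\infty$.

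Passing from $W$ to $V$ lowers each term of the sums $S$ by at most $e$. For $D_i$, the terms with $m\ge k$ do not change at all, because $Q_0\in D_i$ gives $W(-mD_i)\subset V$. Therefore $S(V,D_i)\ge S(W,D_i)-ke$, and \eqref{RR} yields
\[
\frac1{Nh}\Big(S(V,D_i)-\frac{N\ell}{n+1}\Big)\ge\Big(\frac1{n+1}-\frac1d\Big)\tau-o(1).
\]
For $Y$, \eqref{bezout} gives $S(V,Y)\ge S(W,Y)-cNe$. Since $\ell\le h$,
\[
\frac1{Nh}\big(S(V,Y)-b_YN\ell\big)\ge\beta(D,Y)-c\tau-b_Y-o(1).
\]
Both right-hand sides are positive for large $k$. In particular $V\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Powers of the members of a regular sequence again form a regular sequence \cite[Theorem 16.1]{Mat}, so we may replace $D_i$ by $a_iD_i$ and assume that all $a_i=1$. Apply Lemma~\ref{global} to the finitely many schemes $Y_{j,Q}$, with $b_Y=1$. We obtain $N$, $V$, and a real number $A$ with
\begin{equation}\label{A}
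A>\frac{N\ell}{n+1},\qquad S(V,D_i)\ge A,\qquad S(V,Y_{j,Q})\ge(n+1)A
\end{equation}
for all $i,j,Q$. We claim that there is a finite set $\mathfrak B$ of bases of $V$ such that
\begin{equation}\label{key}
A\sum_{i=1}^{n+1}\lambda_{D_i}(x)\le\max_{\mathcal B\in\mathfrak B}\sum_{s\in\mathcal B}\lambda_s(x)+O(1)\qquad\text{for }x\in X\setminus\bigcup_iD_i.
\end{equation}

As $X$ is compact, it suffices to prove this near a given point $P\in X$. Let $I=\{i:P\in D_i\}$. For $i\notin I$, the function $\lambda_{D_i}$ is bounded near $P$. For $i\in I$, let $\phi_i$ be a local equation of $D_i$ and put $u_i=-\log|\phi_i(x)|$. Near $P$ we have $u_i\ge0$ and $u_i=\lambda_{D_i}(x)+O(1)$. Trivialize $\mathscr O(ND)$ near $P$, so that \eqref{locglob} applies.

If $I$ is empty, any basis will do. If $1\le|I|\le n$, apply Lemma~\ref{local} to $(\phi_i)_{i\in I}$. It gives a basis $\mathcal B$ with $\sum_{s\in\mathcal B}\lambda_s(x)\ge\sum_{i\in I}p_iu_i-O(1)$ and all $p_i\ge A$, as required.

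If $|I|=n+1$, then $P$ is one of the points $Q$. Apply Lemma~\ref{local} to each of the $n+1$ sequences $(\phi_i)_{i\ne j}$. For each $j$ and each $x$ near $P$, we get a basis $\mathcal B$ and a weight $\mathbf p$ with $p_i\ge A$ and $|\mathbf p|\ge(n+1)A$ such that
\begin{equation}\label{atQ}
\sum_{s\in\mathcal B}\lambda_s(x)+O(1)\ge\sum_{i\ne j}p_iu_i\ge A\sum_{i\neq j}u_i+(|\mathbf p|-nA)\min_{i\ne j}u_i .
\end{equation}
Choose $j$ with $u_j$ smallest. The last term is then at least $Au_j$, and \eqref{key} is proved.

By \eqref{key} and Theorem~\ref{cartan}, there is a proper Zariski-closed subset $Z$, which we take to contain the $D_i$, such that
\[
\sum_{i=1}^{n+1}m_f(D_i,r)\lexc\frac{(\ell+\varepsilon)N}{A}\,T_{D,f}(r)+O(1)
\]
for every non-constant $f$ with $f(\C)\not\subset Z$. By \eqref{A}, we can fix $\varepsilon$ so that the coefficient is less than $n+1$. Since $T_{D,f}(r)\to\infty$, this gives \eqref{defect}.

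Finally, suppose that such an $f$ omits all the $D_i$. For rational $\eta>0$, the $\mathbb Q$-divisor $D_i-(1-\eta)D$ is numerically equivalent to $\eta D$, hence ample. So
\[
m_f(D_i,r)=T_{D_i,f}(r)+O(1)\ge(1-\eta)T_{D,f}(r)-O(1).
\]
For $\eta<\delta/(n+1)$ this contradicts \eqref{defect}. Thus every non-constant $f$ omitting the $D_i$ has its image in $Z$. \qed

\section{Proofs of Theorems \ref{refined} and \ref{nested}}\label{further}

\begin{proof}[Proof of Theorem \ref{refined}]
Choose numbers $0<g_{j,Q}<\gamma_{j,Q}$ with $g_{j,Q}\,g_{j',Q}\ge1$ for $j\ne j'$. Apply Lemma~\ref{global} with $b_Y=(n+g_{j,Q})/(n+1)$ for $Y=Y_{j,Q}$. We obtain \eqref{A} with its last inequality replaced by $S(V,Y_{j,Q})\ge(n+g_{j,Q})A$. The last term of \eqref{atQ} is now at least $Ag_{j,Q}\min_{i\ne j}u_i$.

Let $j,j'$ index the two smallest of the $u_i$. Since $g_{j,Q}\,g_{j',Q}\ge1$, at least one of the inequalities $g_{j,Q}u_{j'}\ge u_j$ and $g_{j',Q}u_j\ge u_{j'}$ holds. Use \eqref{atQ} with $j$ in the first case and with $j'$ in the second. This gives \eqref{key}, and the rest of the proof is unchanged.
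\end{proof}

In our notation, the hypothesis of \cite[Theorem 4.6]{WX25} gives $(\gamma-1)+\gamma_0(\gamma'-1)>0$ whenever $\gamma=\gamma_{j,Q}$ and $\gamma'=\gamma_{j',Q}$ with $j\ne j'$. Here $\gamma_0$ is the least of all the $\gamma_{j,Q}$, which is noted there to be nonnegative. If $\gamma\le\gamma'$, this forces $\gamma'>1$, and then $\gamma\gamma'\ge\gamma+\gamma_0(\gamma'-1)>1$. So that hypothesis implies ours.

\begin{proof}[Proof of Theorem \ref{nested}]
Take $V=H^0(X,\mathscr L^N)$ and $\ell=\dim V$, with $N$ so large that $(1+\varepsilon)S(V,\cdot)\ge N\ell\,\beta(\mathscr L,\cdot)$ for each $D_i$ and each $Y$. Fix a pair $(I,Y)$ and a point $P\in X$.

If $P\in Y$, apply Lemma~\ref{local} to the given regular sequence $(\phi_i)$. Put $u_i=-\log|\phi_i(x)|$ and $u=\min_iu_i=\lambda_Y(x)+O(1)$. By \eqref{weights},
\[
\sum_ip_iu_i=\sum_ip_i(u_i-u)+|\mathbf p|\,u\ge\sum_{i\in I}S(V,D_i)(u_i-u)+S(V,Y)\,u.
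\]
If $P\notin Y$, then $\lambda_Y$ is bounded near $P$. We apply the lemma to the equations of those $D_i$, $i\in I$, that pass through $P$ (if there are none, any basis will do), and use $p_i\ge S(V,D_i)$. By compactness, there is a finite set $\mathfrak B$ of bases of $V$ with
\[
\frac{N\ell}{1+\varepsilon}\,\Lambda\le\max_{\mathcal B\in\mathfrak B}\sum_{s\in\mathcal B}\lambda_s+O(1).
\]
Theorem~\ref{cartan} now bounds the mean of $\Lambda\circ f$ by $(1+\varepsilon)^2T_{\mathscr L,f}(r)+O(1)$. A power of $\mathscr L$ is the product of an ample sheaf and an effective one, so after enlarging $Z$ we have $T_{\mathscr L,f}(r)\to\infty$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
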